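\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Fraisse}{Fra\"\i ss\'e}

\title{From Ramsey degrees to Ramsey expansions\\ without finiteness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

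\begin{abstract}
  Ma\v sulovi\'c and Zucker constructed Ramsey expansions for directed categories with finite Ramsey degrees
  that are essentially countable, have finite hom-sets and monic morphisms, and meet two further finiteness conditions.
  We give a construction that needs only directedness. Ramsey statements are tested on finite sets of morphisms,
  which changes nothing when hom-sets are finite. The expansion is unique, and its fibers have the degrees as their sizes.
  For Ramsey statements tested on entire hom-sets we obtain the same theorem in two cases: when hom-sets are countable,
  and, assuming $V=L$, when morphisms are mono, with no restriction on size.
  The second case rests on a new partition theorem: if $V=L$, monic morphisms and finite Ramsey degrees force all hom-sets to be finite.
\end{abstract}

\section{Introduction}

A class of finite structures that lacks the Ramsey property may come close to it in two ways.
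It may have \emph{finite Ramsey degrees}, so that every coloring can be reduced to a bounded number of colors.
Or it may have a \emph{Ramsey expansion}, so that the Ramsey property appears once each structure is decorated in one of finitely many ways.
For \Fraisse\ classes the two are equivalent. Kechris, Pestov and Todor\v cevi\'c~\cite{KPT} obtained degrees from expansions,
and Zucker~\cite{zucker} proved the converse, which was later reproved by Nguyen Van Th\'e~\cite{nvt-deg} and
transferred to categories by Ma\v sulovi\'c~\cite{masul}.

Ma\v sulovi\'c and Zucker~\cite{MZ} removed the amalgamation hypothesis. Their proof builds a weak \Fraisse\ limit, and it requires
a countable skeleton, monic morphisms, finite hom-sets, finitely many objects below each object, and a local finiteness condition on objects.
The closest later work is that of Hadek~\cite{hadek}, who treats essentially small confluent categories with finite hom-sets.
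He shows that if such a category has a precompact confluent expansion with the Ramsey property, then it has exactly one that also has the expansion property.
He also asks how the Ramsey property should be adapted, for the purposes of his compactness lemma, when hom-sets are infinite.

In this paper we pass from degrees to expansions in \emph{every} directed category (Theorem~\ref{thm.main}).
Once hom-sets may be infinite there are two Ramsey degrees to consider. The degree $t(A)$ of~\cite{MZ} controls the colors on a copy of an entire hom-set.
The \emph{finitary} degree $\tau(A)$ controls them on a copy of a finite set of morphisms, as does the Ramsey property of
Barto\v s, Bice, Dasilva Barbosa and Kubi\'s~\cite{BBDK}. The two agree in all the categories covered by the theorems above.
For $\tau$ we prove the equivalence between finite degrees and expansions with no hypothesis besides directedness.
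For $t$ we show that a Ramsey expansion exists exactly when $t=\tau<\infty$. We then prove that finiteness of $t$ alone suffices
if hom-sets are countable (a weaker condition is enough), and also if morphisms are mono and $V=L$.
So it is consistent with ZFC that the hypothesis ``of finite objects'' can be deleted from the existence theorem of~\cite{MZ}.
We do not know whether this last statement is provable in ZFC.

Section~\ref{sec.finitary} constructs the expansion by compactness, without a limit object.
It also shows that the expansion is reasonable if and only if the category has amalgamation, which corrects one clause of the main theorem of~\cite{MZ}.
Section~\ref{sec.infinite} contains the longest argument. There we show that under $V=L$ a category with monic morphisms and finite Ramsey degrees has finite hom-sets
(Theorem~\ref{thm.L}). This can be viewed as a structural counterpart of the theorem of Erd\H os and Rado~\cite{ER} that partition relations with infinite exponent fail.
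Section~\ref{sec.main} derives the main result, specializes it to first-order structures and states its dual.

\section{Preliminaries}

We follow the notation of~\cite{MZ}. Categories are locally small, composition is written as a dot, and $k=\{0,\dots,k-1\}$.
We work in ZFC, adding global choice when the objects form a proper class. Statements that use $V=L$ say so.
A category is \emph{directed} if any two objects have morphisms into a common object. It has \emph{amalgamation} if for any morphisms $f,g$
with a common domain there are $r,s$ with $r\cdot f=s\cdot g$.

By \emph{compactness} we mean the following. Suppose that each variable in a system of constraints ranges over a finite set, and that each constraint mentions finitely many variables.
If every finite subsystem has a solution, then so does the system. This also holds for a proper class of variables:
enumerate them by ordinals and fix their values one at a time, preserving finite solvability.

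For $F\subseteq\hom(A,B)$, the relation
$$
  C\longrightarrow(B,F)^A_{k,n}
$$
means that every $\chi:\hom(A,C)\to k$ admits a $w\in\hom(B,C)$ with $|\chi(w\cdot F)|\le n$. We omit $F$ when $F=\hom(A,B)$.
The \emph{Ramsey degree} $t(A)$ is the least $n\ge1$ such that for all $B$ and $k$ some $C$ satisfies $C\longrightarrow(B)^A_{k,n}$.
The \emph{finitary Ramsey degree} $\tau(A)$ is the least $n\ge1$ such that for all $B$, $k$ and all \emph{finite} $F\subseteq\hom(A,B)$
some $C$ satisfies $C\longrightarrow(B,F)^A_{k,n}$. Either degree is $\infty$ if there is no such $n$.
Thus $\tau(A)\le t(A)$, with equality if hom-sets are finite.
A category has the \emph{Ramsey property} if $t$ is identically $1$, and the \emph{finitary Ramsey property} if $\tau$ is identically~$1$.

By an \emph{expansion} of $\CC$ we always mean a precompact expansion with unique restrictions.
This is a faithful functor $U:\CC^*\to\CC$ such that each fiber $E(A)=U^{-1}(A)$ is finite and nonempty, and such that for $f\in\hom(A,B)$ and $y\in E(B)$
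there is exactly one $x\in E(A)$ for which $f$ lifts to a morphism $x\to y$. We write $x=y\cdot f$.
Equivalently (cf.~\cite{hadek}), an expansion is a functor $E$ from $\CC^\op$ to nonempty finite sets.
The objects of $\CC^*$ are then the pairs $(A,x)$ with $x\in E(A)$, and
$$
  \hom((A,x),(B,y))=\{f\in\hom(A,B):y\cdot f=x\}.
$$
Isomorphisms of expansions are natural isomorphisms of these functors.

An expansion is \emph{reasonable} if all the maps $y\mapsto y\cdot f$ are onto.
It has the \emph{expansion property} if for every $A$ there is an $\widehat A$ such that every $(A,x)$ has a morphism into every $(\widehat A,y)$.
As fibers are finite, this says that some finite $F_A\subseteq\hom(A,\widehat A)$ satisfies
\begin{equation}\label{eq.EP}
  y\cdot F_A=E(A)\quad\text{for all }y\in E(\widehat A).
\end{equation}
In that case $\CC^*$ is directed whenever $\CC$ is: if $\widehat A$ and $\widehat B$ map into $C$, then every $(A,x)$ and every $(B,y)$ maps into every $(C,z)$.
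A \emph{(finitary) Ramsey expansion} is an expansion with the expansion property for which $\CC^*$ has the (finitary) Ramsey property.

A \emph{category of finite objects}, in the sense of~\cite{MZ}, has a countable skeleton with finite hom-sets in which only finitely many objects map into any given one,
and in which any two morphisms into an object factor through a least subobject. The result we improve is the following.

\begin{THM}[{\cite[Theorem~5.1]{MZ}}]\label{thm.MZ}
  A directed category of finite objects whose morphisms are mono has finite Ramsey degrees if and only if it has a Ramsey expansion.
\end{THM}

The statement in~\cite{MZ} adds that the expansion is reasonable. We return to this at the end of the next section.

\section{Finitary Ramsey degrees and precompact expansions}
\label{sec.finitary}

We first note that several colorings can be handled at once.

\begin{LEM}\label{lem.simult}
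  Let $k\ge 1$, and for $i<m$ let $\tau(A_i)<\infty$ and let $G_i\subseteq\hom(A_i,C)$ be finite. There is a $D$ such that for all colorings $\chi_i:\hom(A_i,D)\to k$
  some $w\in\hom(C,D)$ satisfies $|\chi_i(w\cdot G_i)|\le\tau(A_i)$ for all $i<m$. The same holds for arbitrary sets $G_i$ with $t$ in place of $\tau$.
\end{LEM}
\begin{proof}
  We show by induction on $m$ that $w$ can be found in a finite set $W$ that does not depend on the colorings. For $m=0$ take $D=C$ and $W=\{\id_C\}$.
  Given $D$ and $W$ for $m$, choose $D'\longrightarrow(D,W\cdot G_m)^{A_m}_{k,\tau(A_m)}$.
  The colorings for which a given $v\in\hom(D,D')$ is a witness form an open subset of the compact space $k^{\hom(A_m,D')}$. So a finite set $W'$ of witnesses suffices.
  Now $D'$ and $W'\cdot W$ work for $m+1$: choose $v\in W'$ for $\chi_m$, and then $w\in W$ for the colorings $f\mapsto\chi_i(v\cdot f)$, $i<m$.
  For $t$ use the same induction with $W=\hom(C,D)$.
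\end{proof}

The next lemma adapts the usual counting arguments~\cite{KPT,nvt-more,masul}.

\begin{LEM}\label{lem.count}
  Let $E$ be an expansion of $\CC$.

  $(a)$ If $\CC^*$ has the finitary Ramsey property, then $\tau(A)\le|E(A)|$ for all $A$.

  $(b)$ If $E$ has the expansion property, then $\tau(A)\ge|E(A)|$ for all $A$.

  $(c)$ If $\CC$ is directed, $E$ has the expansion property and $\tau(A)\le|E(A)|$ for all $A$, then $\CC^*$ has the finitary Ramsey property.

  \noindent Parts $(a)$ and $(c)$ also hold for $t$ and the Ramsey property.
\end{LEM}
\begin{proof}
  $(a)$ Given $k$ and a finite $F\subseteq\hom(A,B)$, pick $y\in E(B)$ and split $F$ into the sets $F\cap\hom((A,x),(B,y))$, $x\in E(A)$.
  Apply Lemma~\ref{lem.simult} to these sets in $\CC^*$. The resulting object $(D,z)$ satisfies $D\longrightarrow(B,F)^A_{k,|E(A)|}$.

  $(b)$ Given $C$, pick $z\in E(C)$ and color $f\in\hom(A,C)$ by $z\cdot f$. By~\eqref{eq.EP}, all $|E(A)|$ colors occur on $w\cdot F_A$ for every $w\in\hom(\widehat A,C)$.

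  $(c)$ Let $k$ and a finite $F\subseteq\hom((A,x),(B,y))$ be given, and put $n=|E(A)|$. Choose $i:\widehat A\to C$ and $j:\widehat B\to C$, and let
  $G=i\cdot F_A\cup j\cdot F_B\cdot F$. Take $D\longrightarrow(C,G)^A_{nk,n}$ and any $z\in E(D)$.

  Let $\chi$ be a $k$-coloring of $\hom((A,x),(D,z))$, extended arbitrarily to $\hom(A,D)$.
  There is a $v:C\to D$ such that $g\mapsto(z\cdot g,\chi(g))$ takes at most $n$ values on $v\cdot G$.
  The first coordinate already takes $n$ values on $v\cdot i\cdot F_A$, so on $v\cdot G$ it determines the second.
  By~\eqref{eq.EP} there is a $b\in F_B$ with $z\cdot v\cdot j\cdot b=y$. Then $w=v\cdot j\cdot b$ is a morphism $(B,y)\to(D,z)$.
  On $w\cdot F\subseteq v\cdot G$ the first coordinate equals $x$, so $\chi$ is constant there.

  For $t$, repeat $(a)$ and $(c)$ without requiring $F$ to be finite.
\end{proof}

It therefore suffices to find an expansion with the expansion property and with fibers of size $\tau(A)$.
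We build it from the colorings below, which play the role of the unavoidable colorings of a \Fraisse\ limit in~\cite{zucker,nvt-deg}.

\begin{LEM}\label{lem.full}
  Let $\tau(A)=n<\infty$. There are an object $\widehat A$ and a finite nonempty $F_A\subseteq\hom(A,\widehat A)$ such that every $C$ has a coloring
  $\gamma:\hom(A,C)\to n$ that takes all $n$ values on $w\cdot F_A$ for every $w\in\hom(\widehat A,C)$.
\end{LEM}
\begin{proof}
  For $n=1$ take $\widehat A=A$ and $F_A=\{\id_A\}$. Otherwise, by the minimality of $n$, there are $\widehat A$, $F_A$ and $k$ such that every $D$ has a coloring
  $\chi_D:\hom(A,D)\to k$ with at least $n$ values on each $w\cdot F_A$.
  Fix $C$ and a finite $W\subseteq\hom(\widehat A,C)$. Take $D\longrightarrow(C,W\cdot F_A)^A_{k,n}$ and a witness $v:C\to D$ for $\chi_D$.
  The map $g\mapsto\chi_D(v\cdot g)$ takes at most $n$ values on $W\cdot F_A$, and at least $n$ on $w\cdot F_A$ for each $w\in W$.
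  After renaming colors it meets the requirement for all $w\in W$. Compactness gives~$\gamma$.
\end{proof}

\begin{PROP}\label{prop.exist}
  Let $\CC$ be directed with $\tau(A)<\infty$ for all $A$. Then $\CC$ has an expansion $E$ with the expansion property such that $|E(A)|=\tau(A)$ for all $A$.
\end{PROP}
\begin{proof}
  Fix $\widehat A$ and $F_A$ as in Lemma~\ref{lem.full}, and let $E(A)=\{0,\dots,\tau(A)-1\}$. We need maps $E_f:E(B)\to E(A)$, one for each $f:A\to B$, such that
  \begin{description}
    \item[(E1)] $E_{\id_A}$ is the identity;
    \item[(E2)] $E_{g\cdot f}=E_f\circ E_g$; and
    \item[(E3)] $\{E_f(y):f\in F_A\}=E(A)$ for all $y\in E(\widehat A)$.
  \end{description}
  By compactness it is enough to satisfy finitely many of these constraints. Let $\Phi$ be the finite set of morphisms they mention,
  and let $\calO$ be the set of their domains and codomains. Add to $\Phi$ the identities of the objects in $\calO$.
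  Choose $C$ and morphisms $j_B:\widehat B\to C$ for $B\in\calO$, and put
  $$
    G_B=\{j_{B'}\cdot h\cdot g: B'\in\calO,\ h\in F_{B'},\ g\in\Phi\cap\hom(B,B')\}.
  $$
  This is a finite subset of $\hom(B,C)$ containing $j_B\cdot F_B$. Apply Lemma~\ref{lem.simult} to these sets, with
  $k=(\max_{A\in\calO}\tau(A))^{|\Phi|}$, to get $D$. For $A\in\calO$ let $\gamma_A:\hom(A,D)\to E(A)$ be given by Lemma~\ref{lem.full}.
  For $B\in\calO$ color $w\in\hom(B,D)$ by the tuple
  $$
    \psi_B(w)=\big(\gamma_A(w\cdot f): A\in\calO,\ f\in\Phi\cap\hom(A,B)\big).
  $$
  There is a $v:C\to D$ such that each $\psi_B$ takes at most $\tau(B)$ values on $v\cdot G_B$.
  One coordinate of $\psi_B$ is $\gamma_B$. It takes all $\tau(B)$ values on $v\cdot j_B\cdot F_B$, so on $v\cdot G_B$ it determines the other coordinates.
  Hence for each $f:A\to B$ in $\Phi$ there is a unique map $E_f$ with
  $$
    \gamma_A(w\cdot f)=E_f(\gamma_B(w))\quad\text{for all }w\in v\cdot G_B.
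  $$
  Now (E1) is clear. For (E2) let $f:A\to B$, $g:B\to B'$ and $g\cdot f$ lie in $\Phi$, and let $z\in E(B')$.
  Choose $w\in v\cdot j_{B'}\cdot F_{B'}$ with $\gamma_{B'}(w)=z$. Then $w\cdot g\in v\cdot G_B$, so
  $$
    E_{g\cdot f}(z)=\gamma_A(w\cdot g\cdot f)=E_f(\gamma_B(w\cdot g))=E_f(E_g(z)).
  $$
  For (E3) let $F_A\subseteq\Phi$ and $y\in E(\widehat A)$. Choose $w\in v\cdot G_{\widehat A}$ with $\gamma_{\widehat A}(w)=y$. Then
  $\{E_f(y):f\in F_A\}=\gamma_A(w\cdot F_A)=E(A)$.
\end{proof}

The proof of $(a)$ below is Hadek's argument~\cite{hadek}, with Lemma~\ref{lem.simult} in place of iterated Ramsey witnesses.
The first half of $(b)$ uses the classical derivation of amalgamation from the Ramsey property~\cite{NR}.

\begin{PROP}\label{prop.unique}
  Let $E$ be a finitary Ramsey expansion of a directed category $\CC$.

  $(a)$ Every finitary Ramsey expansion $E'$ of $\CC$ is isomorphic to $E$.

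  $(b)$ $E$ is reasonable if and only if $\CC$ has amalgamation.
\end{PROP}
\begin{proof}
  Let $U:\CC^*\to\CC$ correspond to $E$, and recall that $\CC^*$ is directed.

  $(a)$ We look for elements $\pi(a)\in E'(Ua)$, one for each object $a$ of $\CC^*$, such that $\pi(b)\cdot f=\pi(a)$ for all $f:a\to b$.
  Given finitely many morphisms $f$, choose $j_a:a\to c$ for all their domains and codomains $a$.
  Let $G_a$ consist of $j_a$ and of the composites $j_b\cdot f$ for the given $f:a\to b$. Take $d$ from Lemma~\ref{lem.simult}, with $k=\max_a|E'(Ua)|$.
  Pick $z\in E'(Ud)$ and color $g:a\to d$ by $z\cdot g$. If $v:c\to d$ makes every $v\cdot G_a$ monochromatic, then $\pi(a)=z\cdot v\cdot j_a$ satisfies the given constraints.
  Compactness yields a natural transformation $\pi:E\to E'$.

  Let $\widehat A$ and $F_A$ satisfy~\eqref{eq.EP} for $E'$, and let $y\in E(\widehat A)$. Then $E'(A)=\pi(y)\cdot F_A=\pi(y\cdot F_A)$, so $\pi$ is onto.
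  By Lemma~\ref{lem.count} both $E(A)$ and $E'(A)$ have $\tau(A)$ elements, so $\pi$ is an isomorphism.

  $(b)$ Suppose that $E$ is reasonable. Then any two morphisms of $\CC$ with a common domain lift to some $f:a\to b$ and $g:a\to b'$ in $\CC^*$.
  Choose $i:b\to c$, $j:b'\to c$ and $d\longrightarrow(c,\{i\cdot f,j\cdot g\})^a_{2,1}$. Color a morphism $a\to d$ according to whether it has the form $r\cdot f$.
  For a witness $w$, the morphism $w\cdot i\cdot f$ has this form, so $w\cdot j\cdot g=r\cdot f$ for some~$r$.

  Conversely, suppose that $\CC$ has amalgamation, and let $f:A\to B$ and $x\in E(A)$. Let $F_A$ satisfy~\eqref{eq.EP} for $E$.
  Amalgamating once for each element of $F_A$, we find a $v:\widehat A\to D$ such that $v\cdot h=r_h\cdot f$ for all $h\in F_A$ and suitable $r_h:B\to D$.
  Pick $z\in E(D)$ and $h\in F_A$ with $z\cdot v\cdot h=x$. Then $(z\cdot r_h)\cdot f=x$.
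\end{proof}

Consider the category with two objects $A,B$ whose only nonidentity morphisms are two arrows $A\to B$.
It is a directed category of finite objects, its morphisms are mono, $t(A)=2$ and $t(B)=1$. The two arrows cannot be amalgamated, so no Ramsey expansion of it is reasonable.
The word ``reasonable'' must therefore be omitted from~\cite[Theorem~5.1]{MZ}, as we did in Theorem~\ref{thm.MZ}.

\section{Ramsey degrees and infinite hom-sets}
\label{sec.infinite}

To compare $t$ with $\tau$ we study how finite Ramsey degrees limit the size of hom-sets. We use Bernstein's classical observation:
if $\kappa$ is infinite and $k$ is finite, then for any family of at most $\kappa$ sets, each of size at least $\kappa$, there is a $k$-coloring that takes all values on each set.
(List the pairs of a set and a color in order type at most $\kappa$, and color a fresh point for each pair.)

Let $\kappa(A,B)$ be the least of the cardinals $|w\cdot\hom(A,B)|$, where $w$ ranges over the morphisms with domain $B$.
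If morphisms are mono, then $\kappa(A,B)=|\hom(A,B)|$.

\begin{LEM}\label{lem.growth}
  If $t(A)<\infty$ and $\kappa(A,B)$ is infinite, then $\kappa(B,C)>\kappa(A,B)$ for some $C$.
\end{LEM}
\begin{proof}
  Let $n=t(A)$ and $C\longrightarrow(B)^A_{n+1,n}$. Suppose that $|v\cdot\hom(B,C)|\le\kappa(A,B)$ for some $v:C\to D$.
  Then some $\chi:\hom(A,D)\to n+1$ takes all values on $v\cdot u\cdot\hom(A,B)$ for every $u\in\hom(B,C)$.
  The coloring $f\mapsto\chi(v\cdot f)$ contradicts the choice of~$C$.
\end{proof}

This leaves open the possibility that hom-sets keep growing. In the rest of the section we exclude it for monic morphisms under $V=L$.
For stationary sets, Fodor's lemma and Ulam matrices see~\cite{jech}. Recall that $V=L$ implies GCH.

Let $\mu$ be a regular uncountable cardinal. A \emph{$\mu$-system} is a family $(a_\delta)_{\delta\in S}$ of countably infinite sets, with $S\subseteq\mu$ stationary,
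such that $a_\delta\subseteq Y_\delta$ for some nondecreasing continuous chain $(Y_\delta)_{\delta<\mu}$ of sets of size less than $\mu$.
Restricting to a stationary subset of $S$, or applying an injection defined on $\bigcup_\delta a_\delta$, gives a $\mu$-system again.
``Almost all'' means all but nonstationarily many. We shall repeatedly use:
\begin{description}
  \item[(F)] If $y_\delta\in a_\delta$ for stationarily many $\delta$, then $y_\delta$ is constant on a stationary set of these $\delta$.
\end{description}
Indeed, for limit $\delta$ we have $y_\delta\in Y_\varepsilon$ for some $\varepsilon<\delta$. Fodor's lemma makes $\varepsilon$ constant on a stationary set, and $|Y_\varepsilon|<\mu$.

We also need a \emph{Silver machine}. Let $M$ be a structure on the ordinals consisting of their order and countably many finitary partial functions.
For an ordinal $s$, let $M_s$ be the structure on $s$ in which a function is defined only where its arguments and its value lie below $s$.
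For $X\subseteq s$ let $M_s[X]$ be the closure of $X$ in $M_s$. By a theorem of Silver (see~\cite[Chapter~IX]{devlin}) there is an $M$ with the following properties.
\begin{description}
  \item[(M1)] If $H=M_s[X]$ and $\sigma:\bar s\to H$ is the increasing enumeration of $H$, then $\sigma$ is an isomorphism of $M_{\bar s}$ onto the substructure of $M_s$ on $H$.
  \item[(M2)] For each $r$ there is a finite $q\subseteq r$ such that $M_{r+1}[X]\subseteq M_r[(X\cap r)\cup q]\cup\{r\}$ for all $X\subseteq r+1$.
  \item[(M3)] If an ordinal $y$ is definable in $L_\gamma$ from ordinals $\beta_1,\dots,\beta_n$, then $y\in M_s[\{\beta_1,\dots,\beta_n,\gamma\}]$ for all large enough $s$.
\end{description}
Under $V=L$ this has the following consequence.
\begin{description}
  \item[(M4)] Every set $Y$ of at most $\mu$ ordinals is contained in $M_s[\mu\cup p]$ for some $s$ and some finite $p\subseteq s$.
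\end{description}
To see this, let a surjection $\mu\to Y$ be the $\zeta$th element of $L$, and apply (M3) with $p=\{\zeta,\gamma\}$ for a large regular $\gamma$.

The next lemma copies all countable sets of ordinals into $\mu$ in a coherent way. Its proof borrows the method of least levels and least parameters from
the proofs of Jensen's square principle in~\cite{devlin,FK}.

\begin{LEM}[$V=L$]\label{lem.coherent}
  Let $\mu$ be regular and uncountable. One can assign an injection $e_a:a\to\mu$ to every countably infinite set $a$ of ordinals so that the following holds.
  For every $\mu$-system $(a_\delta)_{\delta\in S}$ of sets of ordinals there is a stationary $S'\subseteq S$ such that $\bigcup_{\delta\in S'}e_{a_\delta}$ is an injective function.
\end{LEM}
\begin{proof}
  A \emph{name} is a pair $(\varphi,\vec\eta)$, where $\varphi$ is a term in the language of $M$ and $\vec\eta$ is a finite tuple of ordinals, its \emph{entries}.
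  For finite $p\subseteq s$, the \emph{value} of the name in $M_s$ over $p$ is $\varphi(\vec\eta,p)$ computed in $M_s$, if this is defined. Here $p$ is listed increasingly.
  Thus $M_s[\xi\cup p]$ is the set of values of the names with entries below $\xi$.

  Well-order the names, comparing largest entries first, and call the position of a name its \emph{code}.
  For $\xi\ge1$ the names with entries below $\xi$ form an initial segment. Let $\Gamma(\xi)$ be its length.
  The function $\Gamma$ is increasing and continuous, and $|\Gamma(\xi)|=|\xi|+\aleph_0$.
  So the class $\calK$ of its fixed points $\ge\mu$ is closed and contains all cardinals $\ge\mu$, and consecutive elements of $\calK$ have equal cardinality.
  For $y<s$ let $d^{s,p}(y)$ be the least code of a name with value $y$ in $M_s$ over $p$. The map $d^{s,p}$ is injective.

  Well-order finite sets of ordinals by letting $p<^*q$ if $\max(p\mathbin{\triangle}q)\in q$. Order pairs $(s,p)$ lexicographically.

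  For a countably infinite set $a$ of ordinals, let $\alpha(a)$ be the least element of $\calK$ that includes $a$.
  If $\alpha=\alpha(a)>\mu$, we define an injection $d_a$ on $a$ as follows.
  \begin{description}
    \item[(A)] If $\calK\cap\alpha$ has a largest element, then $d_a$ is the restriction of a fixed injection $\alpha\to|\alpha|$ that depends only on $\alpha$.
    \item[(B)] Otherwise $\alpha$ is a limit point of $\calK$ and $a$ is cofinal in $\alpha$. Let $(s(a),p(a))$ be the least pair $(s,p)$ such that $a\subseteq M_s[\xi\cup p]$ for some $\xi<\alpha$.
      It exists by (M4), and $s(a)\ge\alpha$. Let $d_a$ be the restriction of $d^{s(a),p(a)}$ to $a$.
  \end{description}
  In both cases $\alpha(d_a[a])<\alpha(a)$. In (B) this is because we may take $\xi\in\calK$, and then $d_a[a]\subseteq\xi$.
  So we can define recursively $e_a=\id_a$ if $\alpha(a)=\mu$, and $e_a=e_{d_a[a]}\circ d_a$ otherwise.

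  \medskip

  Claim 1. In case (B) we have $M_{s(a)}[\alpha(a)\cup p(a)]=s(a)$.

  Proof. Let $\sigma:\bar s\to H$ enumerate the left-hand side, and let $\bar p=\sigma^{-1}[p(a)]$. The map $\sigma$ is the identity on $\alpha(a)$.
  So (M1) gives $\bar s=M_{\bar s}[\alpha(a)\cup\bar p]$, and $a\subseteq M_{\bar s}[\xi\cup\bar p]$ for some $\xi<\alpha(a)$.
  Since $\bar s\le s(a)$ and $\bar p\le^*p(a)$, minimality yields $(\bar s,\bar p)=(s(a),p(a))$. This proves Claim~1.

  \medskip

  Claim 2. If $(a_\delta)_{\delta\in S}$ is a $\mu$-system with $\alpha(a_\delta)>\mu$ for all $\delta$, then a single injection extends $d_{a_\delta}$ for stationarily many $\delta$.

  Proof. Write $\alpha_\delta=\alpha(a_\delta)$. Suppose first that (A) applies stationarily often. For these $\delta$, the ordinal $\alpha_\delta$ is the least element of $\calK$ above some $y_\delta\in a_\delta$.
  By (F) it is constant on a stationary set, and we are done. So assume that (B) applies to all $\delta\in S$.

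  Let $\alpha$ be least such that $\alpha_\delta\le\alpha$ for stationarily many $\delta$, and shrink $S$ to these $\delta$.
  Let $(s,p)$ be the least pair such that, for some $\xi<\alpha$, stationarily many $a_\delta$ lie in $M_s[\xi\cup p]$. It exists by (M4). Fix such a $\xi$.
  By the minimality of $\alpha$ we can shrink $S$ again so that
  $$
    a_\delta\subseteq M_s[\xi\cup p]\quad\text{and}\quad\xi<\alpha_\delta\le\alpha\qquad\text{for all }\delta\in S.
  $$
  The ordinal $s$ is a limit. For if $s=r+1$, then $r\notin a_\delta$ because $a_\delta$ has no largest element, and (M2) contradicts the minimality of $s$.
  Computations are finite, so for each $y\in\bigcup_\delta a_\delta$ there is a $\rho(y)<s$ such that
  \begin{equation}\label{eq.rho}
    \xi\cup p\subseteq r,\quad y\in M_r[\xi\cup p],\quad d^{r,p}(y)=d^{s,p}(y)\qquad\text{whenever }\rho(y)\le r\le s.
  \end{equation}
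  Let $s_\delta\le s$ be the least $r$ such that $p\subseteq r$ and $a_\delta\subseteq M_r[\zeta\cup p]$ for some $\zeta<\alpha_\delta$. Then, for almost all $\delta$,
  \begin{equation}\label{eq.sdelta}
    \rho(y)<s_\delta\quad\text{for all }y\in a_\delta.
  \end{equation}
  Otherwise (F) gives an $r<s$ with $s_\delta\le r$ for stationarily many $\delta$. For these $\delta$ we have $a_\delta\subseteq M_r[\zeta_\delta\cup p]$, where we may take $\zeta_\delta\in a_\delta$.
  By (F) again, $\zeta_\delta$ is constant on a stationary set, contrary to the minimality of $s$.

  Fix $\delta$ satisfying~\eqref{eq.sdelta} and write $a=a_\delta$. We show that $d^{s,p}$ extends $d_a$.
  By~\eqref{eq.rho}, \eqref{eq.sdelta} and the minimality of $s_\delta$, the ordinal $s_\delta$ is a limit, and $d^{s_\delta,p}$ agrees with $d^{s,p}$ on $a$.
  Let $\sigma:\bar s\to M_{s_\delta}[\alpha_\delta\cup p]$ be the increasing enumeration, and let $\bar p=\sigma^{-1}[p]$.
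  As $\sigma$ is the identity on $\alpha_\delta$, (M1) gives $(s(a),p(a))\le(\bar s,\bar p)$. Put $p'=\sigma[p(a)]$.

  Suppose that $s(a)<\bar s$. Applying $\sigma$, we get $a\subseteq M_{\sigma(s(a))}[\zeta\cup p']$ for some $\zeta<\alpha_\delta$, and $\sigma(s(a))<s_\delta$.
  Since $s_\delta$ and $\alpha_\delta$ are limits, the finite set $p'$ lies in $M_r[\zeta'\cup p]$ for some $r$ and $\zeta'$ with $\sigma(s(a))\le r<s_\delta$ and $\zeta\le\zeta'<\alpha_\delta$.
  Then $a\subseteq M_r[\zeta'\cup p]$, contrary to the choice of $s_\delta$. Hence $s(a)=\bar s$, and so $p'\le^*p$.

  By Claim~1, $\bar p\subseteq M_{\bar s}[\zeta\cup p(a)]$ for some $\zeta$ with $\xi\le\zeta<\alpha_\delta$. Applying $\sigma$, we get $p\subseteq M_s[\zeta\cup p']$.
  Thus $M_s[\zeta\cup p']$ includes $M_s[\xi\cup p]$, and with it every $a_\varepsilon$, $\varepsilon\in S$. The minimality of $(s,p)$ now gives $p'=p$.

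  We have shown that $(s(a),p(a))=(\bar s,\bar p)$. By (M1), a name with entries below $\alpha_\delta$ has value $y\in a$ in $M_{\bar s}$ over $\bar p$ if and only if it has value $y$ in $M_{s_\delta}$ over $p$.
  These names form an initial segment, and each $y\in a$ is the value of one of them. Hence $d_a(y)=d^{s_\delta,p}(y)=d^{s,p}(y)$. This proves Claim~2.

  \medskip

  Finally, the recursion defining $e_{a_\delta}$ takes finitely many steps, and the number $n$ of steps is constant on a stationary set.
  Apply Claim~2 $n$ times, each time passing to the image of the restricted system under the injection obtained.
\end{proof}

\begin{PROP}[$V=L$]\label{prop.negative}
  Let $(a_\delta)_{\delta\in S}$ be a $\mu$-system of pairwise distinct sets with union $Y$. For every set $\Lambda$ and every $k\ge1$ there is a $k$-coloring $c$ of the countably infinite subsets of $\Lambda$
  such that, for every injection $v:Y\to\Lambda$, all $k$ colors occur on the sets $v[a_\delta]$.
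\end{PROP}
\begin{proof}
  We may assume that $\Lambda$ is an ordinal and that $Y\subseteq\mu$. Then $a_\delta\subseteq\delta$ for almost all $\delta$.
  We first find a $\mu$-system $(b_\delta)_{\delta\in T}$ consisting of some of the given sets, and a function $f$ from countable subsets of $\mu$ to $\mu$, such that
  for every partial injection $g$ from $\mu$ to $\mu$,
  \begin{equation}\label{eq.decode}
    f(g[b_\delta])=\delta\quad\text{for almost all $\delta\in T$ with }b_\delta\subseteq\dom g.
  \end{equation}

  Suppose that the set $T$ of those $\delta$ for which $a_\delta$ is a cofinal subset of $\delta$ is stationary. Take $b_\delta=a_\delta$ and $f=\sup$.
  For almost all $\delta$ we have $g[\delta]\subseteq\delta$, and $g^{-1}[\varepsilon]$ is bounded in $\delta$ for all $\varepsilon<\delta$. This gives~\eqref{eq.decode}.

  Otherwise, by Fodor's lemma, $\mu$ many of the given sets lie in a fixed $\nu<\mu$. By GCH the partial injections from $\nu$ to $\mu$ can be listed as $(g_\xi)_{\xi<\mu}$.
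  Let $T=\mu$, and choose $b_\delta\subseteq\nu$ recursively among the given sets, different from all $g_\xi^{-1}[g_{\xi'}[b_{\delta'}]]$ with $\xi\le\delta$ and $\xi'\le\delta'<\delta$.
  Fewer than $\mu$ sets are excluded at each step. By this choice we can consistently put $f(g_\xi[b_\delta])=\delta$ whenever $\xi\le\delta$ and $b_\delta\subseteq\dom g_\xi$.
  Extend $f$ arbitrarily. The restriction of any $g$ to $\nu$ is some $g_\xi$, so~\eqref{eq.decode} holds.

  Partition $T$ into stationary sets $T_0,\dots,T_{k-1}$. Let $c(a)=i$ if $f(e_a[a])\in T_i$, and $c(a)=0$ if there is no such $i$.
  Given $v$ and $i$, apply Lemma~\ref{lem.coherent} to $(v[b_\delta])_{\delta\in T_i}$. We get an injection $e$ into $\mu$ that extends $e_{v[b_\delta]}$ for stationarily many $\delta\in T_i$.
  By~\eqref{eq.decode} for $g=e\circ v$, one of these $\delta$ satisfies $f(e[v[b_\delta]])=\delta$, and then $c(v[b_\delta])=i$.
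\end{proof}

Families that contain no large systems have a simple structure. The next lemma holds in ZFC.

\begin{LEM}\label{lem.layers}
  Let $\calP$ be a family of countably infinite subsets of $X$ that is closed under taking infinite subsets. Suppose that $\calP$ contains no $\mu$-system of pairwise distinct sets for any regular $\mu\ge\aleph_2$.
  Then $X$ has a partition into blocks of size at most $\aleph_1$ such that each member of $\calP$ meets only finitely many blocks.
\end{LEM}
\begin{proof}
  We use induction on $\theta=|X|$. The case $\theta\le\aleph_1$ is trivial. The hypothesis passes to each $Z\subseteq X$ with the family $\{a\in\calP:a\subseteq Z\}$.
  So it suffices to find a partition into blocks of size less than $\theta$ such that each $a\in\calP$ meets finitely many, and then to partition each block.

  Let $\theta$ be regular and identify $X$ with $\theta$. The ordinals $\delta$ that have a cofinal subset in $\calP$ form a nonstationary set, since otherwise these subsets would form a $\theta$-system.
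  Take a club that contains $0$ and no such $\delta$, and partition $\theta$ into the half-open intervals between its consecutive elements.
  If some $a\in\calP$ met infinitely many intervals, we could pick a point of $a$ in each of the first $\omega$ of them. This would give a member of $\calP$ cofinal in an element of the club.

  Let $\theta$ be singular. Then $|\calP|\le\theta$, since $\theta^+$ distinct members would form a $\theta^+$-system with $Y_\delta=X$.
  So there are sets $X_i\subseteq X$, $i<\cf\theta$, of size less than $\theta$ such that each $a\in\calP$ lies in some $X_i$.
  Partition each $X_i$ by the induction hypothesis, and take the equivalence relation on $X$ generated by all these partitions.
  Its classes have size at most $\aleph_1\cdot\cf\theta<\theta$, and each $a\in\calP$ meets finitely many of them.
\end{proof}

\begin{THM}[$V=L$]\label{thm.L}
  If the morphisms of $\CC$ are mono and $t(A)<\infty$ for all $A$, then all hom-sets of $\CC$ are finite.
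\end{THM}
\begin{proof}
  Suppose not. By Lemma~\ref{lem.growth} some $\hom(A,B)$ is uncountable. Fix distinct $x_\eta\in\hom(A,B)$ for $\eta<\omega_1$, and let $k=t(B)+1$.
  Each $w:B\to D$ gives an injection
  $$
    \bar w:\omega_1\to\hom(A,D),\qquad\bar w(\eta)=w\cdot x_\eta.
  $$
  Let $\calP_D$ consist of the sets $\bar w[I]$, where $w\in\hom(B,D)$ and $I\subseteq\omega_1$ is countably infinite.

  \medskip

  Case 1. Some $\calP_C$ contains a $\mu$-system $(\bar u_\delta[I_\delta])_{\delta\in S}$ of pairwise distinct sets, with $\mu\ge\aleph_2$ regular.

  By CH there are only $\aleph_1$ possible sets $I_\delta$, so we may assume that $I_\delta=I$ for all $\delta$. Take $D\longrightarrow(C)^B_{k,k-1}$.
  Let $c$ be given by Proposition~\ref{prop.negative} for $\Lambda=\hom(A,D)$, and color $w\in\hom(B,D)$ by $c(\bar w[I])$.
  Every $v:C\to D$ acts injectively on $\hom(A,C)$, and $v\cdot u_\delta$ has color $c(v\cdot\bar u_\delta[I])$. So all $k$ colors occur on $v\cdot\hom(B,C)$, a contradiction.

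  \medskip

  Case 2. There is no such system.

  By Lemma~\ref{lem.layers}, each $\hom(A,D)$ has a partition $\Pi_D$ into blocks of size at most $\aleph_1$ such that the range of each $\bar w$ meets finitely many blocks.
  Fix a map $\ell_D:\hom(A,D)\to\omega_1$ that is injective on each block. For $w:B\to D$ and $Z\in\Pi_D$, let the \emph{piece} $w_Z$ be the restriction of $\ell_D\circ\bar w$ to $\bar w^{-1}[Z]$.
  It is a partial injection from $\omega_1$ to $\omega_1$. Only finitely many pieces of $w$ are nonempty, so at least one is uncountable.

  By GCH, the set of all partial injections from $\omega_1$ to $\omega_1$ is the union of an increasing chain $(\calG_\gamma)_{\gamma<\omega_2}$ of sets of size $\aleph_1$ with the following properties.
  The set $\calG_0$ contains all countable partial injections, and each $\calG_\gamma$ is closed under composition, inverses, and those finite unions that are partial injections.
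  Let $\rk g$ be the least $\gamma$ with $g\in\calG_\gamma$, and put $R(w)=\max_Z\rk w_Z$.

  Let $n=t(A)$ and fix $C\longrightarrow(B)^A_{n+1,n}$. For $b:\Pi_C\to\omega_2$, call $u\in\hom(B,C)$ \emph{$b$-high} if $\rk u_Z>b(Z)$ whenever $u_Z$ is uncountable.

  \medskip

  Claim 1. For every $b$ there is a $b$-high morphism.

  Proof. By Bernstein's observation, for each $Z\in\Pi_C$ some $c_Z:\omega_1\to n+1$ takes all values on the range of every uncountable member of $\calG_{b(Z)}$.
  Color $x\in Z$ by $c_Z(\ell_C(x))$. There is a $u$ such that $u\cdot\hom(A,B)$ misses a color, and this $u$ is $b$-high.

  \medskip

  Claim 2. For every $v:C\to D$ there is a $b$ such that $R(v\cdot u)=R(u)$ for all $b$-high $u$.

  Proof. For $Z\in\Pi_C$ and $Z'\in\Pi_D$ let
  $$
    g_{Z,Z'}=\{(\ell_C(x),\ell_D(v\cdot x)):x\in Z,\ v\cdot x\in Z'\}.
  $$
  This is a partial injection, because $v$ is mono. For fixed $Z$ at most $\aleph_1$ of these maps are nonempty, so some $b(Z)<\omega_2$ bounds their ranks. For every $u:B\to C$,
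  $$
    (v\cdot u)_{Z'}=\bigcup_Z g_{Z,Z'}\circ u_Z\qquad\text{and}\qquad u_Z=\bigcup_{Z'}g_{Z,Z'}^{-1}\circ(v\cdot u)_{Z'},
  $$
  and each union has finitely many nonempty terms. Let $u$ be $b$-high. A term of the first union has rank $0$ if $u_Z$ is countable, and rank at most $\rk u_Z$ otherwise. Hence $R(v\cdot u)\le R(u)$.
  Next choose an uncountable piece $u_Z$ of rank $R(u)$. The second union gives $R(u)\le\max\{b(Z),R(v\cdot u)\}$. Since $R(u)>b(Z)$, we get $R(u)\le R(v\cdot u)$. This proves Claim~2.

  \medskip

  Let $J$ be the family of all $T\subseteq\omega_2$ for which there is a $b$ such that no $b$-high $u$ has $R(u)\in T$.
  Pointwise suprema show that $J$ is an ideal closed under unions of $\aleph_1$ sets. Constant functions show that it contains all singletons. By Claim~1 it is proper.
  By Ulam's theorem, $\omega_2$ can therefore be partitioned into sets $T_0,\dots,T_{k-1}\notin J$.

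  Take $D\longrightarrow(C)^B_{k,k-1}$, and give $w\in\hom(B,D)$ the color $i$ for which $R(w)\in T_i$. Let $v:C\to D$ be arbitrary, and take $b$ from Claim~2.
  For each $i$ there is a $b$-high $u$ with $R(u)\in T_i$, and then $v\cdot u$ has color $i$. So all $k$ colors occur on $v\cdot\hom(B,C)$, a contradiction.
\end{proof}

\section{The Main Result}
\label{sec.main}

We now combine the two preceding sections.

\begin{THM}\label{thm.main}
  Let $\CC$ be any directed category.

  $(a)$ $\CC$ has finite finitary Ramsey degrees if and only if it has a finitary Ramsey expansion. This expansion is unique up to isomorphism, its fiber over $A$ has exactly $\tau(A)$ elements,
  and it is reasonable if and only if $\CC$ has amalgamation.

  $(b)$ $\CC$ has a Ramsey expansion if and only if $t(A)=\tau(A)<\infty$ for all $A$. It is then the expansion from $(a)$.

  $(c)$ Assume one of the following:
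  \begin{itemize}
    \item[(i)] only finitely many infinite cardinals have the form $|w\cdot\hom(A,B)|$, as is the case when all hom-sets are countable, or have size at most $\aleph_n$ for a fixed $n<\omega$;
    \item[(ii)] the morphisms of $\CC$ are mono and $V=L$.
  \end{itemize}
  Then $\CC$ has finite Ramsey degrees if and only if it has a Ramsey expansion.
\end{THM}
\begin{proof}
  $(a)$ If $\tau$ is finite, Proposition~\ref{prop.exist} and Lemma~\ref{lem.count}~$(c)$ give a finitary Ramsey expansion.
  Conversely, any such expansion has $|E(A)|=\tau(A)$ by Lemma~\ref{lem.count}~$(a)$ and~$(b)$. The rest is Proposition~\ref{prop.unique}.

  $(b)$ For a Ramsey expansion, Lemma~\ref{lem.count} gives $t(A)\le|E(A)|\le\tau(A)\le t(A)$.
  Conversely, if $t=\tau<\infty$, then the expansion of Proposition~\ref{prop.exist} has the Ramsey property by the version of Lemma~\ref{lem.count}~$(c)$ for $t$.
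  A Ramsey expansion is in particular a finitary one, so uniqueness applies.

  $(c)$ By $(b)$ it suffices to show that $t\le\tau$ when $t$ is finite. First, every $\kappa(A,B)$ is finite. Under (ii) this is Theorem~\ref{thm.L}.
  Under (i) it holds because otherwise Lemma~\ref{lem.growth} would give an infinite sequence $\kappa(A,B)<\kappa(B,C)<\cdots$ of infinite cardinals of the stated form.
  Now let $A$, $B$ and $k$ be given. Choose $w:B\to B'$ such that $F=w\cdot\hom(A,B)$ is finite.
  There is a $C$ with $C\longrightarrow(B',F)^A_{k,\tau(A)}$, and composing witnesses with $w$ shows that $C\longrightarrow(B)^A_{k,\tau(A)}$.
\end{proof}

Each of $(a)$, $(b)$ and $(c)$(i) contains Theorem~\ref{thm.MZ}. The confluent categories of~\cite{hadek} are the disjoint unions of directed ones, and the theorem applies to them component by component.
We do not know whether $(c)$ holds when neither (i) nor (ii) is assumed.

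Here is a category covered by $(a)$ in which the two degrees differ. Fix a countably infinite alphabet $\Sigma$. The objects are the natural numbers.
A morphism $m\to n$ is a word of length $n$ over $\Sigma$ and $m$ variables in which every variable occurs, and composition is substitution.
Morphisms are mono, all hom-sets are countable and $\hom(m,m+1)$ is infinite, so $t(m)=\infty$ by Lemma~\ref{lem.growth}.
Let $E(n)$ be the set of linear orders on the $n$ positions, and restrict an order along a word by ordering the variables by first occurrence.
Permutations of the variables witness the expansion property. A finite set of words uses only finitely many letters, so the Graham--Rothschild theorem~\cite{GR} gives the finitary Ramsey property.
Thus $E$ is the expansion from $(a)$, and $\tau(m)=m!$.

We next specialize to first-order structures. Neither the signature nor the number of isomorphism types needs to be countable, and the structures need not be finite.

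\begin{COR}
  Let $\KK$ be a class of structures in a first-order signature.

  $(a)$ Suppose that the members of $\KK$ are finitely generated and that $\KK$ is directed under embeddings.
  Then $\KK$ has finite finitary Ramsey degrees if and only if it has a finitary Ramsey expansion obtained by adding relation symbols.

  $(b)$ Suppose that the members of $\KK$ are countable. Take as morphisms either all embeddings or all homomorphisms, and suppose that this category is directed.
  Then it has finite Ramsey degrees if and only if it has a Ramsey expansion.
\end{COR}
\begin{proof}
  $(a)$ We only need to realize the expansion $E$ of Theorem~\ref{thm.main}~$(a)$ by relations, as is done for finite structures in~\cite{nvt-deg,MZ,hadek}.
  Choose one $A$ from each isomorphism type, together with a generating tuple $\vec a$. For $x\in E(A)$ add a symbol $R_{A,x}$, interpreted in $(B,y)$ as
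  $\{f(\vec a):f\in\hom(A,B),\ y\cdot f=x\}$.

  Let $g:B\to B'$ be an embedding. An embedding of $A$ is determined by the image of $\vec a$, and an embedding $A\to B'$ factors through $g$ as soon as this image lies in the range of $g$.
  So $g$ embeds the expanded structure $(B,y)$ into $(B',y')$ exactly when $y'\cdot g\cdot f=y\cdot f$ for all chosen $A$ and all $f:A\to B$.
  Taking $f$ to be an isomorphism shows that this is equivalent to $y'\cdot g=y$.

  $(b)$ The set $\hom(A,B)$ is closed in the Polish space $B^A$. So $w\cdot\hom(A,B)$ is analytic, and is therefore countable or of size $2^{\aleph_0}$ (see~\cite{jech}).
  Thus Theorem~\ref{thm.main}~$(c)$(i) applies.
\end{proof}

Finally, prefix a notion with ``dual'' to mean that notion for $\CC^\op$. Applying Theorem~\ref{thm.main} to $\CC^\op$ gives the following.

\begin{COR}
  A dually directed category has finite dual finitary Ramsey degrees if and only if it has a dual finitary Ramsey expansion.
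  If its hom-sets are countable, or if its morphisms are epi and $V=L$, then it has finite dual Ramsey degrees if and only if it has a dual Ramsey expansion.
\end{COR}

\end{document}
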